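\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.25in]{geometry}

\title[Toric Kawamata--Viehweg vanishing by convexity]
{Toric Kawamata--Viehweg vanishing by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\MO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}

\begin{document}

\begin{abstract}
We give a short proof, uniform in the characteristic, of Tanaka's Kawamata--Viehweg vanishing theorem for klt pairs on toric varieties.
Each graded piece of the higher cohomology vanishes because a convex polytope is contractible.
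\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Vanishing theorems of Kodaira type can fail in positive characteristic, but many of them survive on toric varieties \cite{Dem70}, \cite{Dan78}, \cite{Mus02}, \cite{Fuj07} (cf.\ \cite[Chapter 9]{CLS11}).
For a torus invariant boundary, the Kawamata--Viehweg vanishing theorem is due to Musta\c{t}\u{a} \cite{Mus02} and Fujino \cite[Corollary 1.7]{Fuj07}.
Non-invariant boundaries were treated by Xie in the simple normal crossing case, in a range of degrees depending on the characteristic \cite[Corollary 1.2]{Xie}, and by Wang and Xie on surfaces \cite[Theorem A]{WX}.

Tanaka settled the general case \cite[Theorems 1.1 and 4.3]{Tan}, and his proof is the only earlier one that we know.
It quotes the classical theorem in characteristic zero.
In positive characteristic, it combines a Bertini-type theorem, a small $\Q$-factorialisation, vanishing for globally $F$-regular pairs, and the toric minimal model program, with a comparison of cohomology across each flip.

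In this note we prove the theorem directly from the \v{C}ech complex, using none of these tools and no earlier toric vanishing theorem.
The statement below contains both of Tanaka's formulations, in which $\alpha$ is assumed to be projective.

\begin{thm}[Theorem \ref{t-main}]\label{t-intro}
Let $X$ be a normal toric variety over a field $k$, and let $\alpha\colon X \to S$ be a proper $k$-morphism to a $k$-scheme of finite type.
Let $B$ be an effective $\R$-divisor such that $(X,B)$ is klt.
Suppose that a $\Q$-Cartier $\Z$-divisor $D$ satisfies {\rm (1)} or {\rm (2)}.
\begin{enumerate}
\item $D \sim_{\R} K_X+B$, and $B \geq G$ for some $\alpha$-big $\R$-Cartier $\R$-divisor $G$ (for instance, $B$ itself is $\R$-Cartier and $\alpha$-big).
\item $D-(K_X+B)$ is $\alpha$-nef and $\alpha$-big.
\end{enumerate}
Then $R^i\alpha_*\MO_X(D)$ vanishes for all $i>0$.
\end{thm}

\subsection{Sketch of the proof}

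Suppose that $S=\Spec k$ and that $D$ is torus invariant.
Then $H^i(X,\MO_X(D))$ is graded by the characters of the torus.
All degrees are handled alike, so consider degree $0$.
Let $P$ be the convex hull of the ray generators $u_\rho$ at which $D$ has a negative coefficient.

Each $v \in N_{\R}$ defines a monomial valuation $\ord_v$.
We evaluate it on the divisor $L:=D-(K_X+B)$, which need not be invariant.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The function $v \mapsto \ord_v(L)$ is convex, because $L$ is nef and $B$ is effective.
\item It is $\leq 0$ at the vertices of $P$, because $D$ has integer coefficients. Hence it is $\leq 0$ on $P$.
\item Bigness gives $0 \notin P$. The klt condition then gives $\ord_v(D)<\ord_v(L) \leq 0$ at every rational point $v \in P$.
\end{enumerate}
By (c), $D$ is effective on an affine chart $U_\sigma$ exactly when the cone $\sigma$ misses $P$.
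So the degree $0$ part of the \v{C}ech complex is the cochain complex of a simplex relative to the nerve of the covering $P=\bigcup_\sigma (\sigma \cap P)$.
This nerve is empty or contractible, and the vanishing follows.

\begin{rem}
\begin{enumerate}
\item Grading the \v{C}ech complex and appealing to the convexity of a subset of $N_{\R}$ is Demazure's method for nef divisors \cite{Dem70} (cf.\ \cite[Theorems 9.1.3 and 9.2.3]{CLS11}).
Testing singularities on monomial valuations, or equivalently on Newton polyhedra, is familiar from the work of Howald \cite{How01}, \cite{How03} and Blickle \cite{Bli04} on multiplier ideals.
Our contribution is (a)--(c), which makes Demazure's method work although $D$ need not be nef.
\item The idea of handling a general base by Blanchard's lemma comes from \cite[Proposition 2.7]{Tan}, where it is attributed to Brion.
\item The separate theorem on globally $F$-regular surfaces \cite[Theorem 1.2]{Tan} is not considered here.
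\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Notation}\label{ss-notation}

We fix our conventions and state the general results that we quote.

\begin{enumerate}
\item The ground field $k$ is arbitrary.
Varieties are integral, separated and of finite type over $k$.
As in \cite{Tan}, tori are split.

\item We write $X=X_\Sigma$ for the normal toric variety of a fan $\Sigma$ in $N_{\R}$, and $M$ for the lattice dual to $N$.
Its torus is $T=\Spec k[M]$ and its affine charts are $U_\sigma=\Spec k[\sigma^\vee \cap M]$.
A ray $\rho$ of $\Sigma$ has a primitive generator $u_\rho$ and an invariant prime divisor $D_\rho$.
We put
\[
\Delta:=\sum_\rho D_\rho, \qquad K_X:=-\Delta.
\]

\item We use the basic description of toric divisors in \cite[Chapter 4]{CLS11}, which is valid over any field.
Since $k[M]$ is factorial, every $\Z$-divisor is linearly equivalent to an invariant one.
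On $U_\sigma$, an invariant Cartier divisor is the divisor of a character $\chi^m$.
If $D$ is an invariant $\Z$-divisor, then the characters $\chi^m$ with $(D+\dv \chi^m)|_{U_\sigma} \geq 0$ form a basis of $H^0(U_\sigma,\MO_X(D))$.

\item A pair $(X,B)$ is \emph{klt} if $B \geq 0$, $K_X+B$ is $\R$-Cartier, and all coefficients of $K_Y-\mu^*(K_X+B)$ are $>-1$ for every proper birational morphism $\mu\colon Y \to X$ from a normal variety.

\item An $\R$-Cartier $\R$-divisor is \emph{nef} if it has non-negative degree on every curve that is proper over $k$.
It is \emph{$\alpha$-big} if it is big on the generic fibre of $X \to \alpha(X)$.
\emph{Kodaira's lemma} says that, if $\alpha$ is projective with affine target, then an $\alpha$-big divisor is $\R$-linearly equivalent to the sum of an ample $\Q$-divisor and an effective $\R$-divisor.

\item The \emph{nerve} of convex polytopes $P_1,\dots,P_r \subset N_{\R}$ is the simplicial complex of the non-empty sets $J \subset \{1,\dots,r\}$ with $\bigcap_{j \in J}P_j \neq \emptyset$.
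The \emph{nerve theorem} says that it is homotopy equivalent to $\bigcup_j P_j$ (apply \cite[Theorem 10.6]{Bjo95} to a triangulation in which each $P_j$ is a subcomplex).

\item Let $f\colon V \to W$ be a proper morphism of varieties with $f_*\MO_V=\MO_W$.
\emph{Blanchard's lemma} says that an action of a connected algebraic group on $V$ induces an action on $W$ for which $f$ is equivariant \cite[Theorem 7.2.1]{Bri17}.
\emph{Sumihiro's theorem} says that a geometrically integral and geometrically normal variety with an action of $T$ is covered by $T$-stable affine open subsets \cite[Corollary 3.11]{Sum75}.
We apply these two results only to handle a general base $S$.
\end{enumerate}

\subsection{Monomial valuations}

Here we express the klt condition and nefness in terms of functions on the support $|\Sigma|$.

\begin{dfn}
For $v \in N_{\R}$, let $\ord_v$ be the valuation of $k(X)$ given on $k[M]$ by
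\[
\ord_v\Big(\sum_m c_m\chi^m\Big):=\min\{\langle m,v\rangle \mid c_m \neq 0\}.
\]
It has a centre in $U_\sigma$ if and only if it is non-negative on $k[\sigma^\vee \cap M]$, that is, if and only if $v \in \sigma$.
For $v \in |\Sigma|$ and a Cartier divisor $F$ on $X$, let $\ord_v(F)$ be the value of $\ord_v$ on a local equation of $F$ at the centre.
We extend this linearly to $\R$-Cartier $\R$-divisors.
\end{dfn}

We have $\ord_{tv}(F)=t\ord_v(F)$ for $t \geq 0$, and in particular $\ord_0(F)=0$.
On the chart $U_\rho \simeq \mathbb A^1 \times \G_m^{\dim X-1}$ one sees that $\ord_{u_\rho}$ is the order of vanishing along $D_\rho$.
Thus $\ord_{u_\rho}(F)$ is the coefficient of $D_\rho$ in $F$.

\begin{lem}\label{l-klt}
If $(X,B)$ is klt, then $\ord_v(K_X+B)<0$ for every non-zero rational point $v \in |\Sigma|$.
\end{lem}

\begin{proof}
After scaling, $v$ is a primitive vector of $N$.
Let $\mu\colon Y \to X$ be given by the star subdivision of $\Sigma$ at $v$.
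The invariant prime divisor of $Y$ corresponding to $v$ has coefficient $-1-\ord_v(K_X+B)$ in $K_Y-\mu^*(K_X+B)$, and this number is $>-1$.
\end{proof}

\begin{lem}\label{l-convex}
Assume that $|\Sigma|$ is convex.
Let $F$ be a nef $\R$-Cartier $\R$-divisor on $X$ with $F|_T \leq 0$.
Then $v \mapsto \ord_v(F)$ is a convex function on $|\Sigma|$.
\end{lem}

\begin{proof}
As $k[M]$ is factorial, we can write $-F|_T=\sum_j b_j \dv(f_j)|_T$ with $b_j>0$ and $f_j \in k[M]$.
Then $F_0:=F+\sum_j b_j\dv(f_j)$ is invariant and nef, and
\[
\ord_v(F)=\ord_v(F_0)+\sum_j b_j\,\big({-\ord_v(f_j)}\big).
\]
Each $-\ord_v(f_j)$ is a maximum of linear functions of $v$, hence convex.

The convexity of $\psi(v):=\ord_v(F_0)$ is the usual criterion for an invariant divisor to be nef.
We recall the argument, since we allow real coefficients and $d:=\dim|\Sigma|$ may be less than $\dim X$.
Being invariant and being $\R$-Cartier are rational linear conditions, so $F_0$ is a real combination of invariant Cartier divisors.
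Hence $\psi$ agrees on each cone $\sigma$ with some $m_\sigma \in M_{\R}$.
If $d$-dimensional cones $\sigma,\sigma'$ share a facet $\tau$, then the orbit closure corresponding to $\tau$ is $\mathbb P^1 \times \G_m^{\dim X-d}$.
The degree of $F_0$ on $\mathbb P^1 \times \{1\}$ is a positive multiple of $\langle m_{\sigma'}-m_\sigma,u\rangle$, where $u \in \sigma' \setminus \tau$ (cf.\ \cite[Proposition 6.3.8]{CLS11}, where $m_\sigma$ has the opposite sign).
This degree is non-negative, so $\psi$ is convex across $\tau$.
A general segment in $|\Sigma|$ meets no cone of dimension $\leq d-2$, so $\psi$ is convex along it.
By continuity, $\psi$ is convex.
\end{proof}

\subsection{Contractions of toric varieties}

The next lemma reduces relative statements to fans with convex support.
It is not needed when $S=\Spec k$, since then $|\Sigma|=N_{\R}$.

\begin{lem}\label{l-base}
Let $f\colon X \to W$ be a proper $k$-morphism to a $k$-scheme of finite type, with $f_*\MO_X=\MO_W$.
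Then $W$ is covered by affine open subsets $W'$ such that $f^{-1}(W')=X_{\Sigma'}$ for a subfan $\Sigma' \subset \Sigma$ with convex support.
\end{lem}

\begin{proof}
The scheme $W$ is geometrically integral and geometrically normal, because $X$ is.
It is separated, because its diagonal is the image of that of $X$ under the closed map $f \times f$.
By Blanchard's lemma and Sumihiro's theorem, $W$ is covered by non-empty affine open subsets $W'$ whose preimages are $T$-stable.
Each preimage is $X_{\Sigma'}$ for some subfan $\Sigma'$.

Let $v$ lie in the convex hull of $|\Sigma'|$.
The ring $\MO_W(W')=\MO_X(X_{\Sigma'})$ is spanned by the $\chi^m$ with $m \geq 0$ on $|\Sigma'|$, so $\ord_v$ is non-negative on it.
By the valuative criterion of properness, $\ord_v$ has a centre in $U_\sigma$ for some $\sigma \in \Sigma'$.
Thus $v \in \sigma \subset |\Sigma'|$.
\end{proof}

\section{Vanishing theorems for toric varieties}

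We begin with fans whose support is convex (Theorem \ref{t-convex}).
The main result (Theorem \ref{t-main}) then follows from Lemma \ref{l-base} and Kodaira's lemma.

\begin{thm}\label{t-convex}
Let $X=X_\Sigma$, where $|\Sigma|$ is convex, and let $D$ be a $\Q$-Cartier $\Z$-divisor such that
\begin{enumerate}
\renewcommand{\labelenumi}{{\rm (\roman{enumi})}}
\item $D-(K_X+B)$ is nef for some klt pair $(X,B)$, and
\item $D-K_X \sim_{\R} \epsilon\Delta+E$ for some $\epsilon>0$ and some effective $\R$-divisor $E$.
\end{enumerate}
Then $H^i(X,\MO_X(D))=0$ for all $i>0$.
\end{thm}

\begin{proof}
Replacing $D$ by a linearly equivalent divisor, we make it invariant.
The \v{C}ech complex of $\MO_X(D)$ for the affine cover $\{U_\sigma\}_{\sigma \in \Sigma}$ is then graded by $M$.
Fix $m \in M$ and put $D_m:=D+\dv\chi^m$.
Call a ray $\rho$ \emph{negative} if $D_\rho$ has a negative coefficient in $D_m$, and set
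\[
P:=\operatorname{Conv}\{u_\rho \mid \rho \text{ is negative}\} \subset |\Sigma|.
\]

\begin{step}\label{s1}
We have $\ord_v(D_m)<0$ for every rational point $v \in P$.
\end{step}

\begin{proof}[Proof of Step \ref{s1}]
Consider the $\R$-Cartier $\R$-divisors
\[
L:=D_m-K_X-B, \qquad L':=D_m-K_X-\epsilon\Delta-E.
\]
Both are nef, the first by (i) and the second because $L' \sim_{\R} 0$.
Their restrictions to $T$ are $-B|_T$ and $-E|_T$, so Lemma \ref{l-convex} applies to both.

If $\rho$ is negative, then the coefficient of $D_\rho$ in the $\Z$-divisor $D_m$ is at most $-1$, and so its coefficient in $D_m-K_X=D_m+\Delta$ is at most $0$.
Therefore the inequalities
\[
\ord_v(L) \leq 0, \qquad \ord_v(L') \leq -\epsilon
\]
hold for $v=u_\rho$.
By convexity, they hold for all $v \in P$.
The second one shows that $0 \notin P$.
For a rational point $v \in P$, the first one and Lemma \ref{l-klt} now give
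\[
\ord_v(D_m)=\ord_v(L)+\ord_v(K_X+B)<0. \qedhere
\]
\end{proof}

\begin{step}\label{s2}
For $\sigma \in \Sigma$, we have $\chi^m \in H^0(U_\sigma,\MO_X(D))$ if and only if $\sigma \cap P=\emptyset$.
\end{step}

\begin{proof}[Proof of Step \ref{s2}]
The first condition means that $D_m|_{U_\sigma} \geq 0$.
If $\sigma \cap P=\emptyset$, then no ray of $\sigma$ is negative, so this holds.
Otherwise the rational polytope $\sigma \cap P$ contains a rational point $v$.
The centre of $\ord_v$ lies in $U_\sigma$, and $\ord_v(D_m)<0$ by Step \ref{s1}.
Hence the $\Q$-Cartier divisor $D_m$ is not effective on $U_\sigma$.
\end{proof}

\begin{step}\label{s3}
The degree $m$ part of $H^i(X,\MO_X(D))$ is zero for $i>0$.
\end{step}

\begin{proof}[Proof of Step \ref{s3}]
Write $\Sigma=\{\sigma_1,\dots,\sigma_r\}$, and let $\mathcal K$ be the full simplex on $\{1,\dots,r\}$.
For a face $J$ of $\mathcal K$, put $\sigma_J:=\bigcap_{j \in J}\sigma_j$, so that $U_{\sigma_J}=\bigcap_{j \in J}U_{\sigma_j}$.
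The subcomplex
\[
\mathcal N:=\{J \in \mathcal K \mid \sigma_J \cap P \neq \emptyset\}
\]
is the nerve of the polytopes $\sigma_j \cap P$, whose union is $P$.
By the nerve theorem, $\mathcal N$ is empty or contractible.

By Step \ref{s2}, the degree $m$ part of $H^0(U_{\sigma_J},\MO_X(D))$ is $0$ for $J \in \mathcal N$ and is $k\chi^m$ for $J \notin \mathcal N$.
So the degree $m$ part of the alternating \v{C}ech complex is the relative simplicial cochain complex $C^\bullet(\mathcal K,\mathcal N;k)$.
As $\mathcal K$ is contractible, the long exact sequence of the pair gives $H^i(\mathcal K,\mathcal N;k)=0$ for $i>0$.
\end{proof}

Since $m$ was arbitrary, the theorem follows.
\end{proof}

\begin{thm}\label{t-main}
Let $X$ be a normal toric variety, and let $\alpha\colon X \to S$ be a proper $k$-morphism to a $k$-scheme of finite type.
Let $(X,B)$ be klt.
Suppose that a $\Q$-Cartier $\Z$-divisor $D$ satisfies {\rm (1)} or {\rm (2)}.
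\begin{enumerate}
\item $D \sim_{\R} K_X+B$, and $B \geq G$ for some $\alpha$-big $\R$-Cartier $\R$-divisor $G$.
\item $D-(K_X+B)$ is $\alpha$-nef and $\alpha$-big.
\end{enumerate}
Then $R^i\alpha_*\MO_X(D)$ vanishes for all $i>0$.
\end{thm}

\begin{proof}
In case (2), put $G:=D-(K_X+B)$.
In both cases, $D-(K_X+B)$ is $\alpha$-nef, and $D-K_X$ is $\R$-linearly equivalent to the sum of the $\alpha$-big divisor $G$ and an effective $\R$-divisor.

Let $X \xrightarrow{f} W \xrightarrow{g} S$ be the Stein factorisation.
Since $g$ is finite, the hypotheses hold for $f$, and $R^i\alpha_*\MO_X(D)=g_*R^if_*\MO_X(D)$.
By Lemma \ref{l-base}, it is therefore enough to prove that $H^i(X,\MO_X(D))=0$ for $i>0$ when $S$ is affine and $|\Sigma|$ is convex.
We check the two conditions of Theorem \ref{t-convex}.

Condition (i) holds because $\alpha$ now contracts every curve that is proper over $k$.
For (ii), it suffices to find $\epsilon>0$ such that $G-\epsilon\Delta$ is $\R$-linearly equivalent to an effective $\R$-divisor.
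If $\alpha$ is projective, then Kodaira's lemma gives $G \sim_{\R} A+E'$ with $A$ an ample $\Q$-divisor and $E' \geq 0$.
The sheaf $\MO_X(\ell A-\Delta)$ has a non-zero section for a sufficiently large and divisible $\ell$, so we can take $\epsilon=1/\ell$.
If $\alpha$ is only proper, then Chow's lemma gives a proper birational morphism $\mu\colon X' \to X$ with $X'$ normal and projective over $S$.
We apply the same argument to $\mu^*G$ and the strict transform of $\Delta$, and push the resulting equivalence forward to $X$.
\end{proof}

\begin{rem}
Apart from the effectivity of $B$, the klt hypothesis was used only through Lemma \ref{l-klt}.
Hence Theorem \ref{t-main} remains true whenever $B \geq 0$, $K_X+B$ is $\R$-Cartier, and every \emph{torus invariant} prime divisor over $X$ has discrepancy $>-1$.
In particular, non-invariant components of $B$ may then have coefficients $\geq 1$.
\end{rem}

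\end{document}
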